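\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\renewcommand{\d}{{\rm d}}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A necessary and sufficient condition for the quasi-ergodic theorem for Feynman--Kac semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the time averages of an irreducible symmetric Markov process with a transition density converge under a non-local Feynman--Kac weight of Kato class. For almost every starting point, the quasi-ergodic theorem holds if and only if the bottom $\lambda_0$ of the spectrum is an eigenvalue and $e^{\lambda_0t}$ times the expected weight is slowly varying in $t$. No spectral gap or quasi-stationary distribution is required. The exceptional null set cannot be removed in general. It is empty under a Harnack inequality, and in that case regular variation of positive index produces a Beta limit law. For strong Feller processes with the tightness property, we deduce that the conditional law of large numbers for continuous and jump additive functionals needs neither intrinsic ultracontractivity nor second moments.
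\end{abstract}

\section{Introduction}

Consider a Markov process $X=(X_t,\bP_x)$ with lifetime $\zeta$ on a locally compact separable metric space $E$, symmetric with respect to a Radon measure $\m$ of full support. A signed smooth measure $\nu$ and a function $G$ on $E\times E$ vanishing on the diagonal give the additive functional
\[
A_t^{\nu,G}=A_t^\nu+\sum_{0<s\le t}G(X_{s-},X_s).
\]
We fix one such functional $A^{\mu,F}$, of Kato class and with $F$ symmetric, and use it to reweight the paths:
\[
W_t=\exp(-A_t^{\mu,F})\one_{\{t<\zeta\}},\qquad
\bP_{x|t}(\Lambda)=\frac{\bE_x[W_t;\Lambda]}{\bE_x[W_t]}.
\]
For $\mu=F=0$ this is conditioning on survival. We say that the \emph{quasi-ergodic theorem holds at $x$} if
\begin{equation}\label{QE}
\lim_{t\to\infty}\bE_{x|t}\left[\frac1t\int_0^tV(X_s)\,\d s\right]\quad\text{exists for every bounded Borel function }V.
\end{equation}

Many sufficient conditions for \eqref{QE} are known. Breyer and Roberts \cite{BR} treated positive $\lambda$-recurrent processes under a finiteness condition on the invariant measure; see also \cite{ZLS}. Champagnat and Villemonais \cite{CV} derived it from uniform convergence to quasi-stationarity. He, Yang and Zhu \cite{HYZ} proved it for symmetric processes with the tightness property, building on Takeda \cite{Ta1,Ta2}. Guillin, Nectoux and Wu \cite{GNW} obtained it, together with large deviations, for strong Feller processes under a Lyapunov condition that gives a spectral gap. For the related convergence of the endpoint under compact semigroups, see Kaleta and Schilling \cite{KS}.

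Our starting point is the paper of Kim, Tagawa and Velleret \cite{KTV}, who proved a quasi-ergodic theorem and a weak law of large numbers under $\bP_{x|t}$ for functionals with jumps. They assume that $X$ is explosive, irreducible, strong Feller and tight, that its L\'evy system has clock $H_t=t$, and that the Feynman--Kac semigroup is intrinsically ultracontractive. Their weak law also requires second moment conditions on $G$.

All these results concern situations in which a quasi-stationary distribution exists. We show that the actual boundary of validity of \eqref{QE} lies elsewhere. Let $\lambda_0$ be the bottom of the $L^2$-spectrum associated with the weight, and put
\[
\varPhi_t(x)=e^{\lambda_0t}\,\bE_x[W_t].
\]
Assume only that $X$ is irreducible and has a transition density. Our main result (Theorems \ref{crit} and \ref{ae}) is that, for $\m$-a.e.\ $x$,
\begin{equation}\label{main}
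\eqref{QE}\text{ holds}\quad\Longleftrightarrow\quad
\lambda_0\text{ is an eigenvalue and }t\mapsto\varPhi_t(x)\text{ is slowly varying.}
\end{equation}
In that case, with $\phi$ the normalized ground state, every functional of Kato class satisfies
\begin{equation}\label{LLN}
\frac1tA_t^{\nu,G}\longrightarrow\int_E\phi^2\,\d\nu+\iint_{E\times E}G\,\d\mathcal J
\end{equation}
in $L^p(\bP_{x|t})$ for all $p<\infty$, where $\mathcal J$ is the jump measure defined in \eqref{ell}. Theorem \ref{crit} also gives an exact criterion at each individual point where $\phi$ is finite. Example \ref{exnull} shows that ``a.e.''\ cannot be replaced by ``every'' in \eqref{main}. To our knowledge, no necessary and sufficient condition was previously known in this generality.

There are two complements. First, if $\phi$ is integrable, then \eqref{LLN} holds in probability as soon as its right-hand side converges absolutely and the functional is finite near time $0$ (Theorem \ref{integrable}). For irreducible, strong Feller, tight processes this applies at every point (Theorem \ref{tight}). So the other hypotheses of the weak law in \cite{KTV} can be dropped.

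Second, under a Harnack inequality, \eqref{main} holds at every point. Moreover, the mean fraction of time spent in a compact set has a positive limit exactly when there is a ground state and $\varPhi_t(x)$ is regularly varying. If the index $\rho$ is positive, the fraction itself stays random, with a Beta$(1,\rho)$ limit law up to scaling (Theorem \ref{beta}). Example \ref{exhardy} exhibits every regime, including a quasi-ergodic theorem without any quasi-stationary distribution. A long final excursion of the kind behind the Beta law is familiar from critical polymer models; see Cranston and Molchanov \cite{CM}.

The proofs use three classical devices: the ground state transform, as in \cite{KTV}, the exponential martingale of Donsker and Varadhan \cite{DV}, and Nummelin's splitting \cite{Nu}. Section \ref{sec2} fixes the setting, and Section \ref{sec3} contains the quasi-ergodic theorems. Section \ref{sec4} records a consequence for large deviations, and Section \ref{sec5} gives examples. Two lemmas are proved in the Appendix.

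\section{Preliminaries}\label{sec2}

Let $X$ be the canonical $\m$-symmetric Hunt process of a regular Dirichlet form \cite{FOT}, with filtration $\mathcal M_t$, semigroup $p_t$ and resolvent $R_\alpha$. Let $(N,H)$ be a L\'evy system and $\mu_H$ the Revuz measure of $H$. Throughout the paper we assume:
\begin{itemize}
\item[{\bf (I)}] $X$ is irreducible.
\item[{\bf (AC)}] $p_t(x,\cdot)\ll\m$ for all $t>0$ and $x\in E$.
\end{itemize}
The following two conditions are assumed only where stated. The first implies {\bf (AC)}.
\begin{itemize}
\item[{\bf (SF)}] For $t>0$, $p_t$ maps bounded Borel functions to continuous functions.
\item[{\bf (T)}] For each $\eps>0$ there is a compact $K$ with $\sup_xR_1\one_{K^c}(x)\le\eps$.
\end{itemize}

By a \emph{functional} we mean $A=A^{\nu,G}$, where $G$ is Borel, jumps to the cemetery are not counted, and $\nu$ is either a signed smooth measure in the strict sense or $V\m$ with $V$ Borel. We write $A^V$ when $\nu=V\m$ and $G=0$, and $|A|=A^{|\nu|,|G|}$. We call $A$ of \emph{Dynkin class} if $\sup_y\bE_y[|A|_1]<\infty$. We call it of \emph{Kato class} if $G$ is bounded and $\sup_y\bE_y[|A|_t]\to0$ as $t\downarrow0$. For $A$ of Kato class and $\theta>0$, Khas'minskii's lemma (see \cite{CS}) gives
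\begin{equation}\label{khas}
\sup_y\bE_y\big[e^{\theta|A|_t}\big]\le Ce^{Ct},\qquad
\lim_{t\downarrow0}\sup_y\bE_y\big[e^{\theta|A|_t}\big]=1 .
\end{equation}
Constants $C$ may change from line to line. Unlabelled $L^p$ spaces and $\langle\cdot,\cdot\rangle$ refer to $\m$. By Cauchy--Schwarz, for any random variable $Y$,
\begin{equation}\label{CSineq}
\big\|\bE_\cdot[Yf(X_1);1<\zeta]\big\|_2\le\sup_y\bE_y[|Y|^2]^{1/2}\,\|f\|_2 .
\end{equation}

The operators $P_tf(x)=\bE_x[W_tf(X_t)]$ form a strongly continuous self-adjoint semigroup on $L^2$ \cite{CS}, and $\lambda_0$ is defined by $\|P_t\|_{2\to2}=e^{-\lambda_0t}$. We put $\widehat P_t=e^{\lambda_0t}P_t$ and $\widehat W_t=e^{\lambda_0t}W_t$, so that $\varPhi_t=\widehat P_t1$.

By {\bf (I)}, $p_t$ is positivity improving on $L^2$ \cite[Theorem XIII.44]{RS}. Writing $p_t=p_sp_{t-s}$ with $s$ small and using {\bf (AC)}, we see that $p_t(x,\cdot)$ is equivalent to $\m$ for every $x$. Hence so is $P_t(x,\cdot)$. Replacing a jointly measurable density $k_t$ of $P_t$ by $\int k_{t/2}(x,z)k_{t/2}(y,z)\m(\d z)$, we may assume that $k_t$ takes values in $(0,\infty]$, is symmetric, and satisfies the Chapman--Kolmogorov equation everywhere.

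\begin{lem}\label{growth}
If $0\le f\in L^2$ is nonzero, then $t^{-1}\log\langle f,P_tf\rangle\to-\lambda_0$. Moreover, $\liminf_t t^{-1}\log P_t1(x)\ge-\lambda_0$ for every $x$.
\end{lem}

\begin{proof}
Replacing $f$ by $P_1f$, we may assume $f>0$ a.e. The functions $g$ with $|g|\le C_gf$ are then dense in $L^2$. If such a $g$ has norm one, the spectral theorem and Jensen's inequality give
\[
C_g^2\langle f,P_tf\rangle\ge\langle g,P_tg\rangle\ge\langle g,P_1g\rangle^t,\qquad t\ge1 .
\]
This proves the first claim, since the upper bound is trivial. For the second, $P_{t+1}1(x)\ge\langle f,P_tf\rangle$ with $f=k_1(x,\cdot)\wedge1$.
\end{proof}

We say that \emph{there is a ground state} if $1$ is an eigenvalue of $\widehat P_1$ on $L^2$. Suppose this for the rest of the section. The eigenvalue is simple and has a positive normalized eigenfunction $\phi$. We choose the version with values in $(0,\infty]$ that satisfies $\widehat P_t\phi=\phi$ everywhere. Put $E_\phi=\{\phi<\infty\}$ and $\pi=\phi^2\m$.

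For $x\in E_\phi$, let $\bQ_x$ have density $\widehat W_t\phi(X_t)/\phi(x)$ with respect to $\bP_x$ on $\mathcal M_t$. We use $\bQ_x$ for expectations as well. This is a conservative $\pi$-symmetric strong Markov process. Its semigroup $Q_t$ has density
\[
q_t(y,z)=\frac{e^{\lambda_0t}k_t(y,z)}{\phi(y)\phi(z)}
\]
with respect to $\pi$. Put $h=1/\phi$ and $h_t=Q_th=\varPhi_t/\phi$. The Markov property gives
\begin{equation}\label{density}
\frac{\d\bP_{x|t}}{\d\bQ_x}\bigg|_{\mathcal M_s}=\frac{h_{t-s}(X_s)}{h_t(x)},\qquad 0\le s\le t .
\end{equation}

By the spectral theorem, $Q_tf\to\pi(f)$ in $L^2(\pi)$ for $f\in L^2(\pi)$, and hence in $L^1(\pi)$ for $f\in L^1(\pi)$. So the stationary law $\bQ_\pi$ is mixing. Taking $f=q_1(y,\cdot)$ shows that the total variation distance to equilibrium satisfies
\[
d_t(y):=\int(1-q_t(y,z))^+\pi(\d z)\downarrow0\qquad(y\in E_\phi).
\]

The transform multiplies Revuz measures by $\phi^2$ and the kernel $N(y,\d z)$ by $e^{-F(y,z)}\phi(z)/\phi(y)$; see \cite[Section 2]{CFTYZ}, \cite{CS} and \cite[Section 3.2]{KTV}. Thus $\bQ_\pi[A_t]=t\,\ell(A)$ for increasing $A$, where
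\begin{equation}\label{ell}
\ell(A^{\nu,G})=\int\phi^2\,\d\nu+\iint G\,\d\mathcal J,\qquad
\mathcal J(\d y\,\d z)=\phi(y)\phi(z)e^{-F(y,z)}N(y,\d z)\mu_H(\d y).
\end{equation}
Suppose that $\ell(|A|)<\infty$ and that $|A|_\eps<\infty$ $\bQ_x$-a.s.\ for some $\eps>0$. Birkhoff's theorem and the Markov property at time $\eps$ then yield
\begin{equation}\label{birk}
A_t/t\to\ell(A)\qquad\bQ_x\text{-a.s.}
\end{equation}
Functionals of Kato class satisfy both conditions, by \eqref{khas} and \eqref{CSineq}.

Call a compact set $B\subset E_\phi$ \emph{good} if $\m(B)>0$ and $d_t(B):=\sup_{y\in B}d_t(y)\to0$. By Egorov's theorem there are good sets with $\pi(B)$ arbitrarily close to $1$, and finite unions of good sets are good. With $\sigma=\inf\{s\ge0:X_s\in B\}$, define the positive nondecreasing function
\begin{equation}\label{KB}
K_B(t)=\int_E\bQ_y(\sigma\le t)\,\phi(y)\,\m(\d y).
\end{equation}

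\begin{lem}\label{minor}
Let $B$ be good, $y,z\in E_\phi$, $s>0$ and $t\ge0$. Then
\begin{align}
q_r(y,z)&\ge1-d_s(y)-d_s(z)&&(r\ge2s),\label{m1}\\
\pi(\one_Bh_t)&\le K_B(t),\label{m2}\\
h_r(y)&\ge\big(1-d_s(y)-d_s(B)\big)K_B(t)&&(r\ge t+2s).\label{m3}
\end{align}
In particular, $K_B$ is finite.
\end{lem}

\begin{proof}
We have $q_r(y,z)\ge\int(q_{r/2}(y,w)\wedge1)(q_{r/2}(z,w)\wedge1)\,\pi(\d w)$. Since $ab\ge a+b-1$ for $a,b\in[0,1]$, this gives \eqref{m1}. By symmetry, $\pi(\one_Bh_t)=\int Q_t\one_B\,\phi\,\d\m$, which gives \eqref{m2}. Finally, $h_r(y)=\int q_r(z,y)\phi(z)\m(\d z)$, and the strong Markov property gives
\[
q_r(z,y)=\bQ_z[q_s(X_{r-s},y)]\ge\bQ_z[q_{r-\sigma}(X_\sigma,y);\sigma\le t].
\]
As $X_\sigma\in B$, \eqref{m3} follows from \eqref{m1}.
\end{proof}

\section{Quasi-ergodic theorems under Feynman--Kac transforms}\label{sec3}

\subsection{An entropy inequality and the necessity of a ground state}

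Write $\eta_t=t^{-1}\int_0^t\bP_{x|t}(X_s\in\cdot)\,\d s$ and $c=\sup_{s\le2}\|P_s1\|_\infty$.

\begin{lem}\label{entropy}
Let $(s,y)\mapsto w_s(y)$ and $v$ be Borel functions with values in a compact subset of $(0,\infty)$. If $P_1w_s\le v$ for all $s$, then for every $x$,
\[
\limsup_{t\to\infty}\frac1t\int_0^t\bE_{x|t}\big[\log w_s(X_s)-\log v(X_s)\big]\,\d s\le\lambda_0 .
\]
\end{lem}

\begin{proof}
For $n=\lfloor t\rfloor-1$ and $u\in[0,1)$, put
\[
Y_u=\prod_{i=0}^{n-1}\frac{w_{u+i+1}(X_{u+i+1})}{v(X_{u+i})}.
\]
Repeated use of the Markov property gives $\bE_x[W_tY_u]\le c^2$. By Jensen's inequality, $\bE_{x|t}[\log Y_u]\le2\log c-\log P_t1(x)$. Integrate in $u$ and apply Lemma \ref{growth}.
\end{proof}

\begin{lem}\label{necessity}
Suppose that \eqref{QE} holds at some $x\in E$. Then there is a ground state, and the limit in \eqref{QE} is $\pi(V)$. Moreover, if $D_s$ are jointly measurable sets with $\pi(D_s)\to0$ as $s\to\infty$, then
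\begin{equation}\label{tiny}
\frac1t\int_0^t\bP_{x|t}(X_s\in D_s)\,\d s\longrightarrow0 .
\end{equation}
\end{lem}

\begin{proof}
By Nikodym's theorem, $\eta_t$ converges setwise to a probability measure $\eta$. Since $\eta_t\ll\m$, we have $\eta=\psi^2\m$ with $\psi\ge0$. Apply Lemma \ref{entropy} with $w_s=w=\psi\wedge M+\eps$ and $v=P_1w+\eps^2$. Together with Jensen's inequality it gives
\[
e^{-\lambda_0}\le\int\frac vw\,\d\eta\le\int\frac{P_1(\psi\wedge M)}{\psi\wedge M}\,\d\eta+\int\frac{\eps(c+\eps)}{\psi\wedge M+\eps}\,\d\eta .
\]
The last term tends to $0$ with $\eps$, by dominated convergence. The one before it is at most $\langle\psi,P_1\psi\rangle+c\,\eta(\psi>M)$. Letting $M\to\infty$, we get $\langle\psi,P_1\psi\rangle\ge\|P_1\|_{2\to2}$. So $\psi$ is the ground state and $\eta=\pi$.

For \eqref{tiny}, put $r_L(y)=\int(k_1(y,z)-L\phi(z)^2)^+\m(\d z)$. Then $r_L\le c$, $r_L\downarrow0$ as $L\to\infty$, and $P_1\one_D\le r_L+L\pi(D)$ for every Borel set $D$. Fix $M,L>0$. Replacing $D_s$ by $\emptyset$ for $s$ in a bounded interval, we may assume $e^ML\pi(D_s)\le1$ for all $s$. Lemma \ref{entropy} with $w_s=\exp(M\one_{D_s})$ and $v=c+1+e^Mr_L$ gives
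\[
M\limsup_{t\to\infty}\frac1t\int_0^t\bP_{x|t}(X_s\in D_s)\,\d s\le\lambda_0+\int\log(c+1+e^Mr_L)\,\d\pi .
\]
Let $L\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{The criterion}

Recall that a positive measurable function $f$ is regularly varying of index $\rho$ if $f(ut)/f(t)\to u^\rho$ for every $u>0$, and slowly varying if $\rho=0$. The convergence is then locally uniform in $u$ \cite{BGT}.

\begin{thm}\label{crit}
If there is no ground state, then \eqref{QE} fails at every point. If there is one and $x\in E_\phi$, the following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] The quasi-ergodic theorem \eqref{QE} holds at $x$.
\item[{\rm (b)}] $t\mapsto\varPhi_t(x)$ is slowly varying, and $\liminf_t\varPhi_t(y)/\varPhi_t(x)\ge\phi(y)/\phi(x)$ for $\m$-a.e.\ $y$.
\item[{\rm (c)}] For each $\delta\in(0,1)$, the total variation distance between $\bP_{x|t}$ and $\bQ_x$ on $\mathcal M_{(1-\delta)t}$ tends to $0$.
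\item[{\rm (d)}] $\bE_{x|t}\big[|A_t/t-\ell(A)|^p\big]\to0$ for every functional $A$ of Kato class and every $p\in[1,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
The first sentence is contained in Lemma \ref{necessity}.

(a)$\Rightarrow$(b). Let $B$ be good, $\eps>0$, and $D_s=\{y:q_s(x,y)>1+\eps\}$. Then $\pi(D_s)\le d_s(x)/\eps\to0$. By \eqref{density} and \eqref{m2},
\[
\bP_{x|t}(X_s\in B)\le\bP_{x|t}(X_s\in D_s)+(1+\eps)\frac{K_B(t-s)}{h_t(x)} .
\]
Fix $\delta\in(0,1)$. Use this bound for $s\ge(1-\delta)t$, and the trivial bound $1$ for smaller $s$. By \eqref{tiny},
\[
\eta_t(B)\le1-\delta+(1+\eps)\,\delta\,\frac{K_B(\delta t)}{h_t(x)}+o(1).
\]
Since $\eta_t(B)\to\pi(B)$ and $\eps$ is arbitrary,
\[
\liminf_{t\to\infty}\frac{K_B(\delta t)}{h_t(x)}\ge1-\frac{\pi(B^c)}\delta .
\]
Given $u>0$, choose $\delta<u\wedge1$. By \eqref{m3}, $h_{ut}(y)\ge(1-o(1))K_B(\delta t)$ for each $y\in E_\phi$. Letting $\pi(B)\to1$, we obtain
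\[
\liminf_{t\to\infty}h_{ut}(y)/h_t(x)\ge1\qquad(u>0,\ y\in E_\phi).
\]
Taking $y=x$, with both $u$ and $1/u$, gives slow variation. Taking $u=1$ gives the second part of (b).

(b)$\Rightarrow$(c). By \eqref{density}, the distance equals
\[
\bQ_x\left[\Big(1-\frac{h_{\delta t}(X_{(1-\delta)t})}{h_t(x)}\Big)^+\right]
\le d_{(1-\delta)t}(x)+\int\Big(1-\frac{h_{\delta t}(y)}{h_t(x)}\Big)^+\pi(\d y).
\]
This tends to $0$ by (b) and dominated convergence.

(c)$\Rightarrow$(a). By \eqref{birk} and (c), $A^V_{(1-\delta)t}/t\to(1-\delta)\pi(V)$ in $\bP_{x|t}$-probability. The rest of $A_t^V/t$ is at most $\delta\|V\|_\infty$ in absolute value. Let $\delta\to0$.

Thus (a), (b) and (c) are equivalent, and (d) clearly implies (a). Finally, assume (b) and (c), and let $A$ be of Kato class. We may take $A$ increasing. The Markov property and \eqref{khas} give
\[
\bE_{x|t}\big[e^{A_t-A_s}\big]\le\frac{\varPhi_s(x)}{\varPhi_t(x)}\,Ce^{C(t-s)},\qquad0\le s\le t .
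\]
With $s=0$, this and Lemma \ref{growth} show that all moments of $A_t/t$ stay bounded. With $s=(1-\delta)t$, slow variation shows that $\bP_{x|t}(A_t-A_s>2C\delta t)\to0$, where $C$ does not depend on $\delta$. Also, $A_s/s\to\ell(A)$ in $\bP_{x|t}$-probability by (c) and \eqref{birk}. Letting $\delta\to0$ proves (d).
\end{proof}

We now show that the second condition in (b) is redundant at almost every point.

\begin{thm}\label{ae}
There is an $\m$-null set $\mathcal N$ such that, for $x\notin\mathcal N$, the quasi-ergodic theorem holds at $x$ if and only if there is a ground state and $t\mapsto\varPhi_t(x)$ is slowly varying.
\end{thm}

\begin{proof}
We may assume that there is a ground state. By Theorem \ref{crit}, only sufficiency needs proof. Fix a good set $B$. By \eqref{m1} there is $\tau>0$ with $q_t\ge1/2$ on $B\times B$ for all $t\ge\tau$. Hence
\[
Sf=Q_\tau f-\tfrac12\pi(\one_Bf)\one_B
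\]
defines a nonnegative kernel on $E_\phi$. Expanding $Q_\tau^n$ according to the first, respectively the last, rank-one factor, we get for $f\ge0$
\begin{align}
Q_{n\tau}f&=S^nf+\tfrac12\sum_{j<n}\pi\big(\one_BQ_{(n-1-j)\tau}f\big)\,S^j\one_B,\label{first}\\
Q_{n\tau}f&=S^nf+\tfrac12\sum_{j<n}\pi(\one_BS^jf)\,Q_{(n-1-j)\tau}\one_B.\label{last}
\end{align}

Taking $f=1$ in \eqref{first} gives $\frac12\sum_jS^j\one_B\le1/\pi(B)$. Next take $f=h_u$ with $0\le u<\tau$, and use $h_u\le Ch$ and \eqref{m2}. This yields
\begin{equation}\label{upper}
h_t\le C\,S^{\lfloor t/\tau\rfloor}h+K_B(t)/\pi(B).
\end{equation}
Now take $f=h$ in \eqref{last} and integrate over $B$. Since $\pi(\one_BQ_{i\tau}\one_B)\ge\pi(B)^2/2$ for all $i\ge0$, we obtain
\begin{equation}\label{sum}
\int_B\sum_{j\le n}S^jh\,\d\pi\le\frac4{\pi(B)^2}K_B(n\tau).
\end{equation}
Consequently, for a.e.\ $x\in B$,
\[
\sum_{k\ge1}\frac{2^{-k/2}}{K_B(2^k\tau)}\sum_{j\le2^k}S^jh(x)<\infty .
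\]
For such $x$ we can choose integers $n_k\in(2^{k-1},2^k]$ with $S^{n_k}h(x)=o(K_B(2^k\tau))$.

Suppose in addition that $h_t(x)$ is slowly varying. By \eqref{m3}, for large $k$,
\[
K_B(2^k\tau)\le2h_{2^{k+1}\tau}(x)\le3h_{n_k\tau}(x).
\]
So \eqref{upper} gives $K_B(n_k\tau)\ge(\pi(B)-o(1))h_{n_k\tau}(x)$. For $y\in E_\phi$ and $t\in[2^{k+1}\tau,2^{k+2}\tau]$, \eqref{m3} and slow variation now give
\[
h_t(y)\ge(1-o(1))K_B(n_k\tau)\ge(\pi(B)-o(1))\,h_t(x).
\]
Apply this along an increasing sequence of good sets with $\pi(B)\to1$. Outside a null set, slow variation therefore implies all of (b).
\end{proof}

\subsection{Integrable ground states and tight processes}

The almost everywhere convergence in the next theorem is the classical situation of \cite{BR}. Here it falls out of the preceding proof.

\begin{thm}\label{integrable}
Suppose that there is a ground state and that $\phi\in L^1$. At a point $x\in E_\phi$, \eqref{QE} is equivalent to
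\begin{equation}\label{conv}
\varPhi_t(x)\to\phi(x)\int_E\phi\,\d\m ,
\end{equation}
and this holds for a.e.\ $x$. Let $x$ satisfy \eqref{conv}. Let $A$ be any functional such that $\ell(|A|)<\infty$ and, for some $\eps>0$, $|A|_\eps<\infty$ $\bP_x$-a.s.\ on $\{\eps<\zeta\}$. Then
\[
\bP_{x|t}\big(|A_t/t-\ell(A)|>\delta\big)\to0\qquad\text{for every }\delta>0 .
\]
\end{thm}

\begin{proof}
Here $\pi(h)=\int\phi\,\d\m<\infty$ and $K_B\le\pi(h)$. Truncating $h$ shows that $\liminf_th_t\ge\pi(h)$ on $E_\phi$. By \eqref{sum}, $S^nh\to0$ a.e.\ on $B$, so \eqref{upper} gives $\limsup_th_t\le\pi(h)/\pi(B)$ a.e.\ on $B$. Hence $h_t\to\pi(h)$ a.e. It follows that condition (b) at $x$ is equivalent to $h_t(x)\to\pi(h)$, which is \eqref{conv}.

Under \eqref{conv},
\[
\bQ_x[h(X_t);h(X_t)>M]=h_t(x)-Q_t(h\one_{\{h\le M\}})(x)\to\pi(h\one_{\{h>M\}}).
\]
So for events $\Lambda_t\in\mathcal M_t$ with $\bQ_x(\Lambda_t)\to0$, \eqref{density} gives
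\[
\limsup_{t\to\infty}\bP_{x|t}(\Lambda_t)\le\pi(h\one_{\{h>M\}})/\pi(h)
\]
for every $M$. Thus $\bP_{x|t}(\Lambda_t)\to0$, and \eqref{birk} completes the proof.
\end{proof}

The two conditions on $A$ say only that the limit and the functional itself are well defined.

To treat tight processes we need the following lemma, proved in the Appendix. For the unweighted semigroup, compactness and the integrability of the ground state go back to \cite{Ta1,Ta2}; see also \cite{Ma}.

\begin{lem}\label{compact}
Assume {\bf (SF)} and {\bf (T)}. Then $P_1$ is compact on $L^2$, there is a bounded integrable ground state, and for some $\gamma>0$ and all bounded Borel $f$,
\begin{equation}\label{gap}
\sup_y\big|\widehat P_tf(y)-\phi(y)\langle f,\phi\rangle\big|\le Ce^{-\gamma t}\|f\|_\infty .
\end{equation}
\end{lem}

\begin{thm}\label{tight}
Assume {\bf (SF)} and {\bf (T)}. Then \eqref{conv}, statements {\rm (a)--(d)} of Theorem \ref{crit}, and the weak law of Theorem \ref{integrable} hold at every $x\in E$. Moreover, $\bE_{x|t}[|A_t/t-\ell(A)|]\to0$ in each of the following cases.
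\begin{enumerate}
\item[{\rm (1)}] $A$ is of Dynkin class.
\item[{\rm (2)}] For some $\eps>0$, we have $k_\eps(x,\cdot)\le C\phi$, and $\bE_{x|t}[|A|_\eps]$ and $\bE_{x|t}[|A|_t-|A|_{t-\eps}]$ are bounded for large $t$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from \eqref{gap} with $f=1$. For the second we may take $A$ increasing, and we set $\eps=1$ in case (1). Put
\[
g(y)=\bE_y[\widehat W_\eps A_\eps],\qquad g_*(y)=\bE_y[\widehat W_\eps A_\eps\phi(X_\eps)]\le\|\phi\|_\infty g(y).
\]
We claim that $\langle g,\phi\rangle<\infty$ and that, whenever $0\le f\le Cg$,
\begin{equation}\label{claim}
\sup_{s\ge\eps}\widehat P_sf(x)<\infty,\qquad\widehat P_sf(x)\to\phi(x)\langle f,\phi\rangle .
\end{equation}

In case (1), let $\widetilde A$ be the continuous compensator of $A$. The Markov property and the boundedness of $F$ give
\[
g(y)\le C\,\bE_y\int_0^1W_{s-}\,\d A_s=C\,\bE_y\int_0^1W_{s-}\,\d\widetilde A_s\le C\,\bE_y\big[e^{|A^{\mu,F}|_1}\widetilde A_1\big].
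\]
We have $\bE_y[\widetilde A_1^2]\le2(\sup_z\bE_z[\widetilde A_1])^2<\infty$. So $g$ is bounded by \eqref{khas}, and the claim follows from \eqref{gap}.

In case (2), $\bE_{x|t}[A_t-A_{t-\eps}]=\widehat P_{t-\eps}g(x)/\varPhi_t(x)$ is bounded. Applying \eqref{gap} to $g\wedge M$ shows that $\langle g,\phi\rangle<\infty$. Also, $e^{\lambda_0s}k_s(x,\cdot)\le C\phi$ for all $s\ge\eps$. So \eqref{claim} follows from \eqref{gap} by truncating $f$.

In both cases $\eps\,\ell(A)=\langle g_*,\phi\rangle<\infty$, so the weak law applies to $A$. For $0\le s\le t-\eps$,
\[
\bE_{x|t}[A_{s+\eps}-A_s]=\frac{\widehat P_sf_{t-s-\eps}(x)}{\varPhi_t(x)},\qquad f_r(y)=\bE_y[\widehat W_\eps A_\eps\varPhi_r(X_\eps)].
\]
By \eqref{gap}, $\big|f_r-\|\phi\|_1g_*\big|\le Ce^{-\gamma r}g$. Hence, by \eqref{claim}, these expectations are uniformly bounded for $s\ge\eps$, and they tend to $\eps\,\ell(A)$ as $s$ and $t-s$ tend to infinity. The one with $s=0$ is bounded as well.

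Cover $[0,t]$ by $[t-\eps,t]$ and the intervals $[j\eps,(j+1)\eps]$ contained in $[0,t]$. This gives $\limsup_t\bE_{x|t}[A_t/t]\le\ell(A)$. For nonnegative variables, this bound together with convergence in probability implies convergence in $L^1$.
\end{proof}

\begin{rem}
Theorem \ref{tight} contains the weak law of \cite{KTV} and their corollary for the Dynkin class. It does not use intrinsic ultracontractivity, explosion, $H_t=t$, or any condition on $G^2$ or on the transpose of $G$. Intrinsic ultracontractivity implies the kernel bound in (2) for every $\eps$. So case (2) recovers their quasi-ergodic theorem for means, with their boundary condition read for $|A|$.
\end{rem}

\subsection{Limit laws under a Harnack inequality}

In this subsection we assume:
\begin{itemize}
\item[{\bf (H)}] For each compact $B$ there are $a,b,C>0$ such that $k_a(y,z)\le Ck_b(y',z)$ for all $y,y'\in B$ and $z\in E$.
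\end{itemize}
This holds whenever $E$ is discrete, because $k_2(y',z)\ge k_1(y',y)\m(\{y\})k_1(y,z)$. It also holds for Brownian motion and symmetric stable processes with bounded potentials, by comparison with the free kernel. The next lemma is proved in the Appendix.

\begin{lem}\label{nogs}
Assume {\bf (H)}. If there is no ground state, then $\eta_t(B)\to0$ for every $x$ and every compact $B$.
\end{lem}

For $\rho\ge0$, let $U_\rho$ be a $[0,1]$-valued variable with $\bP(U_\rho>u)=(1-u)^\rho$ for $0\le u<1$. Thus $U_0=1$, and $U_\rho$ has the Beta$(1,\rho)$ law when $\rho>0$.

\begin{thm}\label{beta}
Assume {\bf (H)}. Let $x\in E$, let $B$ be compact with $\m(B)>0$, and let $V\ge0$ be a bounded Borel function with compact support and $\int V\d\m>0$. The following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $\bE_{x|t}[A^V_t/t]$ converges to a positive limit.
\item[{\rm (ii)}] There is a ground state and $t\mapsto\varPhi_t(x)$ is regularly varying.
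\item[{\rm (iii)}] There is a ground state and $K_B$ is regularly varying.
\end{enumerate}
In this case the index $\rho$ is nonnegative, $\varPhi_t(y)\sim\phi(y)K_B(t)$ for all $y$, and under $\bP_{x|t}$,
\[
A^V_t/t\longrightarrow U_\rho\int_EV\phi^2\,\d\m\qquad\text{in law.}
\]
In particular, \eqref{main} holds at every $x\in E$.
\end{thm}

\begin{proof}
By Lemma \ref{nogs} we may assume that there is a ground state. Integrating {\bf (H)} against $\phi$ shows that $\phi$ is locally bounded above and away from zero. Let $B'$ be compact. Applying {\bf (H)} to $B\cup B'$ and averaging over $y'\in B$ gives
\begin{equation}\label{dom}
q_a(y,\cdot)\le C\,Q_b\one_B\le C\qquad(y\in B').
\end{equation}
Hence $d_{t+a}(B')\le C\pi(d_t)\to0$, so every compact set of positive measure is good. Write $K=K_B$ and $I(t)=\int_0^tK(r)\,\d r$.

\emph{Step 1.} Let $0\le f\le CQ_b\one_B$ for some $b\ge0$. By symmetry, $\pi(fh_t)=\int\bQ_y[f(X_t)]\phi(y)\m(\d y)$. For $t\ge s>0$, split the expectation over the events $\{\sigma\le t-s\}$, $\{t-s<\sigma\le t\}$ and $\{\sigma>t\}$. On the first, use the strong Markov property and $|Q_{t-\sigma}f(X_\sigma)-\pi(f)|\le Cd_s(B)$. On the second, use $f\le C$. On the third, use $\bQ_y[f(X_t);\sigma>t]\le C\bQ_y(t<\sigma\le t+b)$. We obtain
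\begin{equation}\label{key}
|\pi(fh_t)-\pi(f)K(t)|\le Cd_s(B)K(t)+C\big(K(t+b)-K(t-s)\big),
\end{equation}
with $C$ independent of $s$ and $t$. This applies to $f=q_a(y,\cdot)$, for which $\pi(fh_t)=h_{t+a}(y)$. It also applies to $f=V$ if $\operatorname{supp}V\subset B$.

Consider the condition
\begin{equation}\label{star}
K(t+1)=o(I(t)).
\end{equation}
It implies $I(t+1)\sim I(t)$. Integrating \eqref{key} then gives
\begin{equation}\label{int}
\int_0^th_r(x)\,\d r\sim I(t),\qquad\int_0^t\pi(Vh_r)\,\d r\sim\pi(V)I(t),
\end{equation}
the second relation when $\operatorname{supp}V\subset B$.

\emph{Step 2: {\rm (ii)}$\Leftrightarrow${\rm (iii)}.} If (iii) holds, then $\rho\ge0$ because $K$ is nondecreasing, and \eqref{key} gives $h_t(y)\sim K(t)$ for all $y$.

Suppose (ii) holds with index $\rho$. By \eqref{m3}, $K(t)\le2h_{t+s}(x)$ for a fixed large $s$. By \eqref{dom} and \eqref{m2}, $h_{t+a}(x)\le CK(t+b)$. So $K(t)\asymp h_t(x)$ and $\rho\ge0$. In particular $K(t+1)\le CK(t/2)\le2CI(t)/t$, which gives \eqref{star}. By \eqref{int}, $I$ is regularly varying of index $\rho+1$. The monotone density theorem \cite[Theorem 1.7.2]{BGT} gives (iii).

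Since (ii) does not involve $B$, we may assume from now on that $\operatorname{supp}V\subset B$.

\emph{Step 3: {\rm (i)}$\Leftrightarrow${\rm (ii)}.} By \eqref{dom}, $q_s(x,\cdot)=Q_{s-a}(q_a(x,\cdot))\to1$ uniformly on $B$. Fix $\eps>0$. For every sufficiently large $s_0$, \eqref{density} therefore gives
\begin{equation}\label{mean}
\bE_{x|t}[A_t^V/t]=\frac{1+\eps_t}{t\,h_t(x)}\int_0^{t-s_0}\pi(Vh_r)\,\d r+O(1/t),\qquad|\eps_t|\le\eps .
\end{equation}
Under (ii), \eqref{int} and Karamata's theorem show that the left-hand side tends to $\pi(V)/(1+\rho)$.

Conversely, assume (i). Choose $s$ such that $K(t-s)\le2h_t(x)$ for $t\ge s$, and take $s_0\ge s+1$. By \eqref{mean} and \eqref{m2}, for large $t$,
\[
tK(t-s)\le2t\,h_t(x)\le CI(t-s-1).
\]
So \eqref{star} holds. By \eqref{int} and \eqref{mean}, $t\,h_t(x)/\int_0^th_r(x)\,\d r$ converges to a positive finite limit. The converse of Karamata's theorem \cite[Theorem 1.6.1]{BGT} gives (ii).

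\emph{Step 4: the limit law.} Let $0<u'<u<1$. For every $y$, $h_{(1-u)t}(y)/h_t(x)\to(1-u)^\rho$. Since $d_{ut}(x)\to0$, the density \eqref{density} on $\mathcal M_{ut}$ tends to $(1-u)^\rho$ in $\bQ_x$-probability. As $A_t^V\ge A_{ut}^V$, Fatou's lemma and \eqref{birk} give
\[
\liminf_{t\to\infty}\bP_{x|t}\big(A_t^V>u'\,t\,\pi(V)\big)\ge(1-u)^\rho .
\]
So every limit law of the bounded variables $A_t^V/(t\pi(V))$ stochastically dominates that of $U_\rho$. By Step 3 both laws have mean $1/(1+\rho)$, so they coincide.

Finally, if $\rho=0$, the relation $h_t(y)\sim K(t)$ gives condition (b) of Theorem \ref{crit}. This proves the last assertion.
\end{proof}

\section{Large deviation for additive functionals}\label{sec4}

Lemma \ref{compact} also removes intrinsic ultracontractivity from the large deviation theorem of \cite{KTV}. The argument is the standard one; closely related principles appear in \cite{CT,GNW,TT}.

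Let $A=A^{\nu,G}$ be of Kato class with $G$ symmetric. Let $-\mathcal C(\theta)$ be the bottom of the spectrum for the weight $A^{\mu,F}+\theta A$.

\begin{cor}
Assume {\bf (SF)} and {\bf (T)}. Then $\mathcal C$ is real analytic on $\R$. For every $x$, the laws of $A_t/t$ under $\bP_{x|t}$ satisfy the large deviation principle with speed $t$ and good rate function
\[
\mathcal I(\gamma)=\sup_{\theta\in\R}\{-\theta\gamma-\mathcal C(\theta)\}+\mathcal C(0).
\]
\end{cor}

\begin{proof}
By \eqref{khas} and \eqref{CSineq}, the operators $f\mapsto\bE_\cdot[W_1e^{-zA_1}f(X_1)]$ on $L^2$ depend holomorphically on $z\in\mathbb C$. For real $z=\theta$, Lemma \ref{compact} shows that $e^{\mathcal C(\theta)}$ is the largest eigenvalue, and that it is simple and isolated. So $\mathcal C$ is analytic \cite[Chapter VII]{Kato}. By \eqref{gap},
\[
t^{-1}\log\bE_{x|t}[e^{-\theta A_t}]\to\mathcal C(\theta)-\mathcal C(0)\qquad(\theta\in\R).
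\]
This limit is finite and differentiable everywhere, so the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} applies.
\end{proof}

Take $\mu=F=0$, and let $\gamma=-\mathcal C'(\theta)$, with $\theta<0$, be interior to the range of $-\mathcal C'$. The corollary then gives the formula of \cite{KTV}:
\[
t^{-1}\log\bP_x(A_t\ge\gamma t,\ t<\zeta)\to\mathcal C(\theta)-\theta\mathcal C'(\theta).
\]

\section{Examples}\label{sec5}

\begin{exam}
Let $X$ be Brownian motion on $\R^d$ killed at rate $|y|^\beta$, where $0<\beta\le2$. It satisfies {\bf (I)} and {\bf (SF)}. It satisfies {\bf (T)} because $R_1\one_{\{|y|>r\}}\le r^{-\beta}$. Its semigroup is not intrinsically ultracontractive \cite{DS}. Theorem \ref{tight} applies to it with any weight of Kato class.
\end{exam}

\begin{exam}\label{exhardy}
Let $X$ be standard Brownian motion on $\R^d$ and let $\beta>d/2$. Take a smooth positive function $\phi$ with $\|\phi\|_2=1$ that is a multiple of $|y|^{-\beta}$ for $|y|\ge1$. Let $F=0$ and $\mu=(\Delta\phi/2\phi)\m$. The potential is bounded, so {\bf (H)} holds. Being a positive eigenfunction, $\phi$ is the ground state, and $\lambda_0=0$. Adding a large constant to the potential turns the weight into a killing without changing $\bP_{x|t}$.

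Let $B$ be the closed unit ball. Outside $B$, the process $|X|$ is under $\bQ$ a Bessel process of dimension $d-2\beta<0$. Denote its law by $\mathbf P_r$ and its hitting times by $T_a$. Scaling in \eqref{KB} gives
\[
K_B(t)=c_1+c_2\,t^{(d-\beta)/2}\int_{1/\sqrt t}^\infty r^{d-1-\beta}\,\mathbf P_r(T_{1/\sqrt t}\le1)\,\d r .
\]
The probability in the integrand decreases to $\mathbf P_r(T_0\le1)>0$ as $t\to\infty$, and this limit tends to $1$ as $r\to0$. Moreover, $\mathbf P_r(T_1\le1)$ has Gaussian decay in $r$. So there are three regimes, at every starting point.
\begin{enumerate}
\item[(1)] If $\beta>d$, then $\phi\in L^1$ and $K_B$ is bounded. The quasi-ergodic theorem holds.
\item[(2)] If $\beta=d$, then $K_B(t)\sim c_3\log t$. The quasi-ergodic theorem holds, although $\varPhi_t(x)\to\infty$.
\item[(3)] If $d/2<\beta<d$, then $K_B(t)\sim c_4t^{(d-\beta)/2}$. The quasi-ergodic theorem fails, and Theorem \ref{beta} applies with $\rho=(d-\beta)/2$.
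\end{enumerate}
In case (2) there is no quasi-stationary distribution. Indeed, it would have a density $f\in L^1$ with $P_tf=e^{-\lambda t}f$. Pairing with the bounded function $\phi$ gives $\lambda=0$. Then $f/\phi\in L^1(\pi)$ is $Q_t$-invariant, hence constant. This contradicts $\phi\notin L^1$.
\end{exam}

\begin{exam}\label{exnull}
We show that the null set in Theorem \ref{ae} cannot be omitted. Let $E$ consist of isolated points $c_k$ $(k\ge0)$ and $a_k,b_k$ $(k\ge1)$, together with the point $\infty=\lim c_k$. Put $C_k=e^{-k^4}$ and $\kappa_k=e^{-k^3}$. Let $\bQ$ be the chain with the following rates, for $k\ge1$:
\[
\begin{array}{lll}
c_k\to c_{k-1}:\ 2^k,&c_k\to a_k:\ 1,&a_k\to b_k:\ 4^{-k},\\[2pt]
c_{k-1}\to c_k:\ 2^{k-1}C_k/C_{k-1},\quad&a_k\to c_k:\ 2^{-k},\quad&b_k\to a_k:\ \kappa_k .
\end{array}
\]
The birth and death chain on $\{c_k\}$ has $\infty$ as an entrance boundary, and the remaining rates are bounded. So this defines a Feller process that leaves $\infty$ at once and never returns. It is reversible for the probability measure $\pi$ that gives $c_k,a_k,b_k$ masses proportional to $2^{-k}C_k$, $C_k$ and $4^{-k}C_k/\kappa_k$.

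Let $h(b_k)=4^k$ and $h=1$ elsewhere, so that $\pi(h)<\infty$. Let $\mathcal L$ be the generator of $\bQ$; the function $\mathcal Lh/h$ is bounded. Let $X$ be the chain obtained by multiplying each rate $y\to z$ by $h(z)/h(y)$, and put $\m=h^2\pi$, $\mu=-(\mathcal Lh/h)\m$ and $F=0$. Then {\bf (I)} and {\bf (AC)} hold, and $P_tf=Q_t(hf)/h$. Hence $\lambda_0=0$ and $\phi=1/h\in L^1$.

Let $T$ be the hitting time of $c_0$. Since $h_s(c_0)\le\pi(h)/\pi(\{c_0\})$ for all $s$, we have $h_t(\infty)=\sum_kg_k(t)+O(1)$, where
\[
g_k(t)=4^k\,\bQ_\infty(X_t=b_k,\ T>t)=\int_0^t\bQ_\infty(X_s=a_k,\ T>s)\,e^{-\kappa_k(t-s)}\,\d s .
\]
The edge between $c_{j-1}$ and $c_j$ has conductance $C_j$. Put $\gamma_k=C_k\sum_{j=1}^kC_j^{-1}$, which tends to $1$. By the electrical network formulas, the expected time spent at $a_k$ before $T$ is $\gamma_k$, and the probability of visiting $a_k$ before $T$ is at most $2^{-k}\gamma_k$. Thus
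\[
g_k(t)\le\gamma_k\min(1,t2^{-k}).
\]
For a lower bound, let $\sqrt{\log t}\le k\le\log_2t-\sqrt{\log t}$. The process reaches $c_k$ by time $1$ with probability $1-o(1)$. It then jumps to $a_k$ within one unit of time with probability $(1-o(1))2^{-k}$. It stays there for an exponential time of mean $(1-o(1))2^k=o(t)$. As $\kappa_kt\to0$, we get $g_k(t)\ge1-o(1)$ uniformly in this range of $k$.

Therefore $\varPhi_t(\infty)=h_t(\infty)\sim\log_2t$ is slowly varying. But \eqref{conv} fails, so by Theorem \ref{integrable} the quasi-ergodic theorem fails at $\infty$.
\end{exam}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{compact}]
We identify $p_s(y,\cdot)$ with its density. A product of two strong Feller kernels is continuous in total variation \cite[Chapter 1, \S5]{Re}, and $p_s$ is a strongly continuous contraction semigroup on $L^1$ \cite[Theorem 1.4.1]{Da}. Hence $(s,y)\mapsto p_s(y,\cdot)\in L^1$ is continuous on $(0,\infty)\times E$.

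Fix $t>0$ and a compact set $K$. By Mazur's theorem, the closed convex hull $\mathcal H$ of
\[
\{0\}\cup\{p_s(y,\cdot):y\in K,\ t/2\le s\le t\}
\]
is compact in $L^1$. By the strong Markov property at the entrance time $\sigma_K$, the distance from $p_t(x,\cdot)$ to $\mathcal H$ is at most
\[
\bP_x(\sigma_K>t/2,\ \zeta>t/2)\le\frac{R_1\one_{K^c}(x)}{1-e^{-t/2}} .
\]
By {\bf (T)}, the set $\{p_t(x,\cdot):x\in E\}$ is therefore totally bounded in $L^1$. Since $p_tf=\int f(x)p_t(x,\cdot)\m(\d x)$, the operator $p_t$ is compact on $L^1$.

By symmetry and \eqref{khas},
\[
\|P_s-p_s\|_{1\to1}\le\sup_y\bE_y\big[e^{|A^{\mu,F}|_s}-1\big]\to0\qquad(s\downarrow0).
\]
So $P_1=\lim_{s\downarrow0}p_sP_{1-s}$ in operator norm, and $P_1$ is compact on $L^1$. It is bounded on $L^\infty$, hence compact on $L^2$ by Krasnosel'skii's interpolation theorem \cite{Kr}. In particular there is a ground state, and the rest of the $L^2$-spectrum of $\widehat P_1$ lies in $[0,r]$ for some $r<1$.

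The resolvents of $\widehat P_1$ on $L^1$ and on $L^2$ agree on $L^1\cap L^2$ for large $|z|$. By analytic continuation they agree outside the union of the two spectra, which is closed and countable. So the Riesz projections at each $z\ne0$ agree on $L^1\cap L^2$. It follows that $\Pi f=\langle f,\phi\rangle\phi$ extends to a bounded operator on $L^1$, whence $\phi\in L^1\cap L^\infty$. It also follows that $\widehat P_1-\Pi$ has spectral radius less than $1$ on $L^1$. Duality gives \eqref{gap} at integer times with an essential supremum. Applying $\widehat P_s$ for $1\le s\le2$ and using {\bf (AC)} gives it for all $y$ and all $t\ge2$. For $t\le2$ it is trivial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nogs}]
We may assume $\m(B)>0$. Put $u(s)=\langle\one_B,\widehat P_s\one_B\rangle$. By the spectral theorem $u$ is log-convex, and $u(s)\downarrow0$ because there is no ground state. Log-convexity and Lemma \ref{growth} imply that $u(s+r)/u(s)\to1$ for each $r$.

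Write $\widehat k_s=e^{\lambda_0s}k_s$. Using {\bf (H)} in both variables gives $\widehat k_{s+2a}(y,z)\le C\,\widehat k_{s+2b}(y',z')$ for all $y,z,y',z'\in B$. Averaging over either pair of points, we find $s_0$ such that $\widehat k_s\asymp u(s)$ on $B\times B$, uniformly in $s\ge s_0$.

Let $M\ge s_0$, and let $0<r<s<v\le t$ satisfy $s-r\ge M$ and $v-s\ge M$. Then
\begin{align*}
\bP_{x|t}(X_r,X_s,X_v\in B)&\le C\,\frac{u(s-r)\,u(v-s)}{u(v-r)}\,\bP_{x|t}(X_r,X_v\in B)\\
&\le C\,u(M)\,\frac{u(v-r-M)}{u(v-r)},
\end{align*}
where the last step uses log-convexity. The final ratio tends to $1$ as $v-r\to\infty$. Integrating over $r,s,v$ gives
\[
\limsup_{t\to\infty}\bE_{x|t}\big[(A_t^{\one_B}/t)^3\big]\le C\,u(M),
\]
with $C$ independent of $M$. Let $M\to\infty$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge Univ. Press, 1987.
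\bibitem{BR} L.~A. Breyer and G.~O. Roberts, A quasi-ergodic theorem for evanescent processes, \emph{Stochastic Process. Appl.} 84 (1999), 177--186.
\bibitem{CV} N. Champagnat and D. Villemonais, Uniform convergence to the $Q$-process, \emph{Electron. Commun. Probab.} 22 (2017).
\bibitem{CFTYZ} Z.-Q. Chen, P.~J. Fitzsimmons, M. Takeda, J. Ying and T.-S. Zhang, Absolute continuity of symmetric Markov processes, \emph{Ann. Probab.} 32 (2004), 2067--2098.
\bibitem{CS} Z.-Q. Chen and R. Song, Conditional gauge theorem for non-local Feynman--Kac transforms, \emph{Probab. Theory Related Fields} 125 (2003), 45--72.
\bibitem{CT} Z.-Q. Chen and K. Tsuchida, Large deviation for additive functionals of symmetric Markov processes, \emph{Trans. Amer. Math. Soc.} 373 (2020).
\bibitem{CM} M. Cranston and S. Molchanov, On the critical behavior of a homopolymer model, arXiv:1508.06915.
\bibitem{Da} E.~B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge Univ. Press, 1989.
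\bibitem{DS} E.~B. Davies and B. Simon, Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians, \emph{J. Funct. Anal.} 59 (1984), 335--395.
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, \emph{Comm. Pure Appl. Math.} 28 (1975), 1--47.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{GNW} A. Guillin, B. Nectoux and L. Wu, Large deviations of the empirical measures of a strong-Feller Markov process inside a subset and quasi-ergodic distribution, arXiv:2411.17216.
\bibitem{HYZ} G. He, G. Yang and Y. Zhu, Some conditional limiting theorems for symmetric Markov processes with tightness property, \emph{Electron. Commun. Probab.} 24 (2019).
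\bibitem{KS} K. Kaleta and R.~L. Schilling, Quasi-ergodicity of compact strong Feller semigroups on $L^2$, arXiv:2304.12834.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{KTV} D. Kim, T. Tagawa and A. Velleret, Quasi-ergodic theorems for Feynman--Kac semigroups and large deviation for additive functionals, arXiv:2401.17997.
\bibitem{Kr} M.~A. Krasnosel'skii, On a theorem of M. Riesz, \emph{Soviet Math. Dokl.} 1 (1960), 229--231.
\bibitem{Ma} K. Matsuura, Compactness of semigroups of explosive symmetric Markov processes, \emph{Kyoto J. Math.} 61 (2021).
\bibitem{Nu} E. Nummelin, \emph{General Irreducible Markov Chains and Non-Negative Operators}, Cambridge Univ. Press, 1984.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV}, Academic Press, 1978.
\bibitem{Re} D. Revuz, \emph{Markov Chains}, 2nd ed., North-Holland, 1984.
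\bibitem{Ta1} M. Takeda, Compactness of symmetric Markov semigroups and boundedness of eigenfunctions, \emph{Trans. Amer. Math. Soc.} 372 (2019).
\bibitem{Ta2} M. Takeda, Existence and uniqueness of quasi-stationary distributions for symmetric Markov processes with tightness property, \emph{J. Theoret. Probab.} 32 (2019).
\bibitem{TT} M. Takeda and Y. Tawara, A large deviation principle for symmetric Markov processes normalized by Feynman--Kac functionals, \emph{Osaka J. Math.} 50 (2013).
\bibitem{ZLS} J. Zhang, S. Li and R. Song, Quasi-stationarity and quasi-ergodicity of general Markov processes, \emph{Sci. China Math.} 57 (2014).
\end{thebibliography}

\end{document}
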